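\documentclass[a4paper,12pt]{amsart}
\usepackage{enumerate}

\newcommand{\df}{\operatorname{df}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\K}{\mathbb{F}_4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\title[Five-cycle double covers and non-removable circuits]
{Five-cycle double covers and non-removable circuits in snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a circuit $C$ of a cubic graph $G$ is a member of
a $5$-cycle double cover if and only if $G-V(C)$ is
$3$-edge-colourable. It follows that the $5$-cycle double cover
conjecture holds for all bridgeless cubic graphs of oddness, or
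even resistance, at most $12$; the previous bound was oddness
$4$. It also follows that the strong $5$-cycle double cover
conjecture holds for all critical snarks. By a second parity
argument we show that a $2$-factor formed by two circuits joined
by $k$ edges is a member of a $5$-cycle double cover unless
$k\equiv1\pmod4$. This settles the double cover form of the
problem of permutation snarks of order $6\pmod8$, and the same
method gives a new sufficient condition for a Fulkerson cover.
\end{abstract}
\subjclass[2020]{05C70 (Primary) 05C15, 05C21 (Secondary)}
\maketitle

\section{Introduction}
\noindent{}In a $3$-edge-coloured cubic graph, the three
bicoloured $2$-factors cover each edge twice. The \emph{$5$-cycle
double cover conjecture} of Celmins and Preissmann \cite{Cel,Pre}
asserts that five even subgraphs can do the same in every
bridgeless graph. The recent proof of the cycle double cover
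conjecture \cite{OAI,Oum} supplies eight even subgraphs, and the
conjecture with five remains open. So does its \emph{strong}
form, due to Hoffmann-Ostenhof \cite{HO}, which requires one of
the five to contain a prescribed circuit of a cubic graph.

Progress on the conjecture has traditionally been measured by
\emph{oddness}, the least number of odd circuits in a $2$-factor.
Huck and Kochol \cite{HK} proved it for oddness $2$. In 2001,
Huck \cite{Hu} reached oddness $4$ with the help of a computer
(see also \cite{HM}). As far as we know, oddness $6$ has been
open since then.

A related setting is the study of colouring defect $3$ by
Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and \v{S}koviera
\cite{KMNS}. They confine the failure of a $3$-edge-colouring to
one circuit, a hexagonal core, record the colouring around it by
a Fano flow, and reduce small edge cuts without increasing the
defect. We consider an arbitrary \emph{non-removable}
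circuit, that is, a circuit whose vertices can be deleted to
leave a $3$-edge-colourable graph.

In Theorem~\ref{thm:circuit} we show that the non-removable
circuits are precisely the circuits that are members of $5$-cycle
double covers. The closest earlier results concern non-separating
cycles \cite{HZZ} and dominating circuits. The latter case comes
from Ulyanov's proof of Sabidussi's conjecture \cite{Ul}, whose
balancing argument we use. Our theorem yields the strong
conjecture for all critical snarks (Theorem~\ref{thm:critical}).
For the narrower class of hypohamiltonian snarks, Fleischner and
H\"aggkvist \cite{FH} had shown that every circuit lies in some
cycle double cover. In Theorem~\ref{thm:twelve} we prove the
$5$-cycle double cover conjecture for every bridgeless cubic
graph that becomes colourable after the deletion of twelve
vertices. This settles the cases of oddness $6$, $8$, $10$,
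and~$12$.

With two prescribed circuits a new obstruction appears. A
\emph{permutation graph} is a cubic graph with a distinguished
$2$-factor consisting of two chordless circuits. Brinkmann et
al.~\cite{BGHM} found permutation snarks whose distinguished
$2$-factor lies in no cycle double cover, refuting a conjecture
of Jackson, and infinitely many were constructed in \cite{HH}.
All known permutation snarks have order $2\pmod8$, and it is
asked in \cite{BGHM} whether order $6\pmod8$ is possible; see
also \cite{GRV,MS}. We are not aware of any earlier general
argument separating these two residues. In
Theorem~\ref{thm:orders} we prove that permutation graphs whose
distinguished $2$-factor lies in no cycle double cover exist
exactly for the orders $n\equiv2\pmod8$ with $n\ge10$.

We stress that we prove neither the full $5$-cycle double cover
conjecture nor the $3$-edge-colourability of permutation graphs
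of order $6\pmod8$.

Section~\ref{sec:prelim} fixes terminology.
Sections~\ref{sec:fano} and~\ref{sec:cuts} prepare the main
results, which are proved in Section~\ref{sec:main}. Permutation
graphs and Fulkerson covers are treated in
Section~\ref{sec:two}, and we end with two open problems.

\section{Preliminaries}\label{sec:prelim}
\noindent{}Graphs are finite and may have parallel edges; cubic
graphs have no loops. A \emph{circuit} is a connected $2$-regular
graph, and a \emph{cycle} is a subgraph with all degrees even. A
\emph{$k$-cycle double cover}, briefly a \emph{$k$-CDC}, is a
list of $k$ possibly empty cycles, its \emph{members}, such that
each edge lies in exactly two of them.

A graph is \emph{colourable} if it has a proper
$3$-edge-colouring. A \emph{snark} is a $2$-connected cubic graph
that is not colourable. It is \emph{critical} if deleting any two
adjacent vertices makes it colourable. A circuit $C$ of a cubic
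graph $G$ is \emph{non-removable} if $G-V(C)$ is colourable.
Equivalently, $G-E(C)$ is colourable, because its pendant edges
can be coloured greedily.

The \emph{resistance} $r(G)$ is the least number of vertices
whose deletion makes $G$ colourable. Deleting a vertex from each
odd circuit of a $2$-factor shows that $r(G)$ is at most the
oddness $\omega(G)$. The \emph{colouring defect} $\df(G)$ is the
least number of edges missed by three perfect matchings. Jin and
Steffen \cite{JS} proved that $\df(G)\ge3\omega(G)/2$ for
bridgeless cubic graphs.

We identify the three colours with the nonzero elements of the
field $\K$. For $a,b\in\K$ put
\[
\langle a,b\rangle=ab^2+a^2b\in\mathbb{F}_2 .
\]
This form is symmetric and additive in each variable. It equals
$1$ exactly when $a$ and $b$ are distinct and nonzero. The
following fact is standard.

\begin{lemma}[Parity Lemma]
Let $B$ be a properly $3$-edge-coloured graph with $k$ vertices
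of degree $1$ and all other vertices of degree $3$. The number of
vertices of degree $1$ that meet any given colour is congruent to
$k$ modulo $2$. In particular, the colours at these vertices sum
to $0$.
\end{lemma}

By inclusion and exclusion, the number of nowhere-zero flows on a
graph $H$ with values in an abelian group of order $q$ is
\begin{equation}\label{eq:flows}
\sum_{S\subseteq E(H)}(-1)^{|E(H)|-|S|}\,q^{\beta(S)},
\end{equation}
where $\beta(S)$ is the cycle rank of $S$. The sets with
$\beta(S)=0$, including the empty set, are the \emph{forests} of
$H$.

Let $F$ be a $2$-regular subgraph of a cubic graph $G$. A
\emph{$q$-labelling} of $(G,F)$ assigns one of $q$ symbols to each
edge of $F$, and a pair of distinct symbols to each other edge,
so that every symbol occurs an even number of times at every
vertex. The edges carrying a given symbol form a cycle. Hence $F$
is a member of a $(q+1)$-CDC if and only if $(G,F)$ has a
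$q$-labelling. At a vertex outside $F$ the three pairs
necessarily have the form $\{a,b\}$, $\{b,c\}$, $\{c,a\}$.

\begin{lemma}\label{lem:four}
If $F$ is a $2$-factor and $(G,F)$ has a $4$-labelling, then four
perfect matchings cover the edges of $G$.
\end{lemma}

\begin{proof}
For each symbol $a$, take the edges of $F$ labelled $a$ together
with the edges outside $F$ whose pair avoids $a$. This set meets
every vertex once, and the four sets cover $E(G)$.
\end{proof}

\section{Fano flows along a non-removable circuit}\label{sec:fano}
\noindent{}In this section $C=v_1v_2\ldots v_m$ is a non-removable
circuit of a cubic graph $G$, and $\phi$ is a proper
$3$-edge-colouring of $G-E(C)$. The components of $G-E(C)$ will
be called \emph{pieces}. For a piece $B$ let
$I(B)=\{i: v_i\in V(B)\}$. Let $d_i$ be the colour of the edge
outside $C$ at $v_i$. The Parity Lemma gives
\begin{equation}\label{eq:zero}
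\sum_{i\in I(B)}d_i=0\qquad\text{for every piece }B.
\end{equation}

Put $x_i=d_1+\dots+d_{i-1}$, so that $x_1=x_{m+1}=0$, and let
$v_0=v_m$. Assigning $(x_i,1)$ to the edge $v_{i-1}v_i$ of $C$
and $(\phi(e),0)$ to every other edge $e$ gives a nowhere-zero
flow with values in $\K\times\mathbb{F}_2$. We call it the
\emph{Fano flow} of $\phi$. We want to turn it into a
$4$-labelling by replacing each value $\phi(e)$ with a pair of
elements of $\K$ whose sum is $\phi(e)$. This passage from flow
values to pairs is the one used in \cite{OAI,Ul}.

For distinct pieces $B$ and $B'$ define
\[
g_\phi(B,B')=\sum_{i\in I(B)}\ \sum_{j\in I(B'),\,j<i}
\langle d_j,d_i\rangle .
\]
By \eqref{eq:zero},
\[
g_\phi(B,B')+g_\phi(B',B)=
\Bigl\langle\sum_{j\in I(B')}d_j,\sum_{i\in I(B)}d_i\Bigr\rangle=0.
\]
We may therefore define a simple graph $\Gamma(\phi)$ on the set
of pieces by joining $B$ to $B'$ whenever $g_\phi(B,B')=1$. The
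colouring $\phi$ is \emph{balanced} if all degrees of
$\Gamma(\phi)$ are even. The next proposition shows that each
piece, however large, imposes only this one condition.

\begin{proposition}\label{prop:lift}
If $\phi$ is balanced, then $(G,C)$ has a $4$-labelling.
\end{proposition}

\begin{proof}
Define $b\colon V(G)\to\mathbb{F}_2$ by
$b(v_i)=\langle x_i,d_i\rangle$ and by $b(v)=1$ for
$v\notin V(C)$.

\medskip\noindent
Claim 1. \emph{The values of $b$ sum to $0$ on every piece $B$.}

\medskip\noindent
\emph{Proof of Claim 1.} Let $k=|I(B)|$. All degrees in $B$ are
odd, so the number of vertices of $B$ outside $C$ is congruent to
$k$ modulo $2$. The other vertices contribute
\[
\sum_{i\in I(B)}\sum_{j<i}\langle d_j,d_i\rangle
=\sum_{\substack{i,j\in I(B)\\ j<i}}\langle d_j,d_i\rangle
+\sum_{B'\ne B}g_\phi(B,B').
\]
The last sum vanishes because $\phi$ is balanced. If the three
colours occur $n_1$, $n_2$, and $n_3$ times among the $d_i$ with
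$i\in I(B)$, then the first sum on the right equals
$n_1n_2+n_1n_3+n_2n_3$. By the Parity Lemma this is
$3k^2\equiv k\pmod2$. The total is $k+k=0$, as claimed.

\medskip
Since every piece is connected, Claim~1 provides a function
$h\colon E(G)-E(C)\to\mathbb{F}_2$ whose values at each vertex
$v$ sum to $b(v)$. Indeed, pair up the vertices with $b(v)=1$
within each piece, join the pairs by paths, and add the paths
modulo $2$.

Take $\K$ as the set of symbols. Label the edge $v_{i-1}v_i$ of
$C$ with $x_i$, and label each edge $e$ outside $C$ with the pair
\[
L(e)=\{t\in\K:\ \langle t,\phi(e)\rangle=h(e)\}.
\]
If $e$ is incident with $v_i$, then
$h(e)=\langle x_i,d_i\rangle$, so $L(e)=\{x_i,x_{i+1}\}$. Thus
every symbol occurs an even number of times at $v_i$.

Now let $v\notin V(C)$ be incident with $e_1$, $e_2$, and $e_3$.
The colours of these edges sum to $0$, and their values under $h$
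sum to $1$. Modulo $2$, the number of occurrences of a symbol $t$
at $v$ is therefore
\[
\sum_{s=1}^3\bigl(1+\langle t,\phi(e_s)\rangle+h(e_s)\bigr)
=1+0+1=0.
\]
Hence we have a $4$-labelling.
\end{proof}

The next lemma is Ulyanov's three-state balancing principle
\cite{Ul}, applied to pieces. We give a short proof by counting
forests.

\begin{lemma}\label{lem:balance}
The graph $G-E(C)$ has a balanced colouring.
\end{lemma}

\begin{proof}
Let $p$ be the number of pieces. Choose a nonzero scalar
$\lambda_B\in\K$ for each piece $B$, and multiply the colours on
$B$ by $\lambda_B$. This gives $3^p$ proper colourings
$\phi_\lambda$. We show that the number $N$ of balanced ones
among them is odd.

A graph has one nowhere-zero $\mathbb{Z}_2$-flow if all its
degrees are even, and none otherwise. By \eqref{eq:flows}, its
degrees are all even if and only if it has an odd number of
forests. Consequently,
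\[
N\equiv\sum_{\Phi}\ \sum_{\lambda}\
\prod_{BB'\in\Phi}g_{\phi_\lambda}(B,B')\pmod2,
\]
where $\Phi$ runs through the forests of the complete graph on
the set of pieces.

A nonempty forest $\Phi$ has a leaf $B$, say with neighbour $B'$.
The only factor of its product that depends on $\lambda_B$ is
$g_{\phi_\lambda}(B,B')$, and this factor is additive in
$\lambda_B$. The three nonzero elements of $\K$ sum to $0$, so
summation over $\lambda_B$ gives $0$. Only the empty forest
contributes, and $N\equiv3^p\equiv1\pmod2$.
\end{proof}

\section{Reduction of small edge cuts}\label{sec:cuts}
\noindent{}Let $G$ be a connected bridgeless cubic graph. Let $R$
be an edge cut of size $2$ or $3$ whose sides $H_1$ and $H_2$
both contain circuits. For $i\in\{1,2\}$ we form $G_i$ by
shrinking $H_{3-i}$ to a vertex and, if $|R|=2$, suppressing this
vertex. No loop arises, since otherwise $G$ would have a bridge.
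Both $G_1$ and $G_2$ are connected bridgeless cubic graphs
smaller than $G$.

\begin{lemma}\label{lem:cuts}
The following statements hold.
\begin{enumerate}[{\rm(i)}]
\item $r(G_1)\le r(G)$ and $r(G_2)\le r(G)$.
\item If $G_1$ and $G_2$ have a $5$-CDC, then so has $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $X\subseteq V(G)$ with $|X|=r(G)$ such that $G-X$ is
colourable. Extend a colouring of $G-X$ to all edges of $G$ so
that it is proper at every vertex outside $X$. By symmetry it
suffices to consider $G_1$.

Suppose that $X$ misses $H_2$. By the Parity Lemma, the edges of
$R$ have equal colours if $|R|=2$ and distinct colours if
$|R|=3$. Hence $G_1-X$ is colourable. Now suppose that $X$ meets
$H_2$. Replace its vertices in $H_2$ with a single vertex of
$G_1$: the new vertex if $|R|=3$, or an end of the new edge if
$|R|=2$. The resulting set is not larger than $X$, and its
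deletion makes $G_1$ colourable.

(ii) Regard the two covers as labellings of edges by pairs from
$\{1,\dots,5\}$. If $|R|=2$, permute the symbols in $G_2$ so that
the two new edges receive the same pair. If $|R|=3$, the pairs at
either new vertex have the form $\{a,b\}$, $\{b,c\}$, $\{c,a\}$,
so a permutation makes them agree edge by edge. In both cases the
labellings combine into a $5$-CDC of $G$.
\end{proof}

Once these cuts are gone, the vertices where a colouring fails
can be collected on one circuit. For this we use the following
result of Bau and Holton \cite{BH}, see also \cite{CLLLM}.

\begin{theorem}\label{thm:BH}
Let $X$ be a set of at most $12$ vertices of a $3$-connected
cubic graph $G$. Then either some circuit of $G$ contains $X$, or
$V(G)$ can be partitioned into ten connected sets, each meeting
$X$, whose contraction, with all edges between distinct sets
retained, gives the Petersen graph.
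\end{theorem}

\section{Main results}\label{sec:main}
\noindent{}We begin with the characterisation announced in the
introduction.

\begin{theorem}\label{thm:circuit}
A circuit $C$ of a cubic graph $G$ is a member of a $5$-cycle
double cover of $G$ if and only if $G-V(C)$ is
$3$-edge-colourable.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ Take a $4$-labelling of $(G,C)$ with symbols in
$\K$, and colour an edge labelled $\{a,b\}$ with $a+b$. At a
vertex outside $C$ we get the distinct nonzero colours $a+b$,
$b+c$, and $c+a$. Thus $G-V(C)$ is colourable.

$(\Leftarrow)$ Lemma~\ref{lem:balance} provides a balanced
colouring of $G-E(C)$, and Proposition~\ref{prop:lift} turns it
into a $4$-labelling of $(G,C)$.
\end{proof}

By K\H{o}nig's edge-colouring theorem, this applies in particular
to every circuit that meets all odd circuits of $G$. In a
critical snark it applies to all circuits.

\begin{theorem}\label{thm:critical}
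Every circuit of a critical snark is a member of a $5$-cycle
double cover. In particular, the strong $5$-cycle double cover
conjecture holds for critical snarks.
\end{theorem}

\begin{proof}
A circuit $C$ contains two adjacent vertices $u$ and $v$, and
$G-V(C)$ is a subgraph of the colourable graph $G-\{u,v\}$. Apply
Theorem~\ref{thm:circuit}.
\end{proof}

\begin{theorem}\label{thm:twelve}
Every bridgeless cubic graph $G$ with $r(G)\le12$ has a $5$-cycle
double cover. In particular, this holds if $\omega(G)\le12$ or
$\df(G)\le20$.
\end{theorem}

\begin{proof}
Let $G$ be a smallest counterexample. It is connected and not
colourable. By Lemma~\ref{lem:cuts}, no edge cut of size at most
$3$ separates two circuits of $G$. Hence $G$ is simple and
$3$-connected. Choose $X$ with $|X|\le12$ such that $G-X$ is
colourable. A circuit containing $X$ would be non-removable, so
by Theorem~\ref{thm:circuit} there is no such circuit.

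Consider the ten sets given by Theorem~\ref{thm:BH}. Exactly
three edges leave each of them, and the complement of each
contains a circuit. A set with more than one vertex would contain
a circuit as well, which is impossible. Thus $G$ is the Petersen
graph. But its circuits of length $9$ are non-removable, and
Theorem~\ref{thm:circuit} gives a contradiction.

Finally, $r(G)\le\omega(G)\le2\df(G)/3$ and $\omega(G)$ is even,
which proves the second statement.
\end{proof}

Theorem~\ref{thm:circuit} also bears on perfect matchings, by way
of the vertex inflations considered in \cite{KMNS,MM}.

\begin{corollary}
Let $C$ be a non-removable circuit of a cubic graph $G$ that
misses $t$ vertices. Then $G$ has a cycle cover of length
$\frac43|E(G)|+t$. Moreover, the graph obtained by inflating
these $t$ vertices to triangles can be covered with four perfect
matchings.
\end{corollary}

\begin{proof}
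The four cycles of a $4$-labelling of $(G,C)$ have total length
$2|E(G)|-|E(C)|=\frac43|E(G)|+t$. After the inflation, give each
edge of a new triangle the symbol shared by the two adjacent
edges outside the triangle. This is a $4$-labelling for the
$2$-factor formed by $C$ and the new triangles, so
Lemma~\ref{lem:four} applies.
\end{proof}

\section{Permutation snarks and Fulkerson covers}\label{sec:two}
\noindent{}For two circuits we need a finer count. We use a
version of the Penrose polynomial together with Penrose's
three-term identity at $-2$; see \cite{Pen,Jae}.

A \emph{diagram} is a disjoint union $F$ of directed circuits,
loops allowed, with a set $M$ of disjoint pairs of vertices,
called \emph{links}. For a vertex $v$, let $v^-$ and $v^+$ be the
ends at $v$ of the incoming and the outgoing edge. At a link $uv$
there are three ways of pairing edge-ends:
\[
\mathsf{N}\colon\ u^-u^+,\ v^-v^+;\qquad
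\mathsf{D}\colon\ u^-v^+,\ v^-u^+;\qquad
\mathsf{R}\colon\ u^-v^-,\ u^+v^+.
\]
A \emph{state} $s$ selects one of them at each link, and pairs
$v^-$ with $v^+$ at each vertex $v$ lying in no link. It thereby
joins the edges of $F$ into closed curves, whose number we denote
by $\ell(s)$. Define
\[
P(x)=\sum_{s\in\{\mathsf{D},\mathsf{R}\}^M}
(-1)^{|s^{-1}(\mathsf{R})|}\,x^{\ell(s)}.
\]

An assignment $\gamma$ of symbols to the edges of $F$ is
\emph{admissible} if, for every link $uv$, the same two distinct
symbols occur at $u$ and at $v$. If $F$ is a $2$-factor of a
cubic graph $G$ and $M$ is the complementary matching, then the
admissible assignments with $q$ symbols correspond exactly to the
$q$-labellings of $(G,F)$.

Say that $\gamma$ \emph{respects} a pairing if paired ends have
equal symbols. With brackets denoting indicators, put
\[
w(\gamma)=\prod_{e\in M}\bigl(
[\gamma\text{ respects }\mathsf{D}\text{ at }e]-
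[\gamma\text{ respects }\mathsf{R}\text{ at }e]\bigr).
\]
A factor is nonzero exactly when the same two distinct symbols
occur at both vertices of the link. Thus $w(\gamma)\ne0$ if and
only if $\gamma$ is admissible. Since $q^{\ell(s)}$ counts the
assignments that are constant on the curves of $s$, we have
\begin{equation}\label{eq:count}
P(q)=\sum_\gamma w(\gamma)
\end{equation}
for every positive integer $q$. Here $\gamma$ runs through the
maps $E(F)\to\{1,\dots,q\}$ that do not change at vertices lying
in no link.

\begin{lemma}\label{lem:sixteen}
Let $W$ be an integer-valued function of maps $\gamma$ defined on
a finite set $E$, depending only on the partition of $E$ into the
fibres of $\gamma$. Let $Q$ be a polynomial with
$Q(q)=\sum_{\gamma\colon E\to\{1,\dots,q\}}W(\gamma)$ for all
positive integers $q$. If $Q(-2)\not\equiv0\pmod{16}$, then
$W(\gamma)\ne0$ for some $\gamma$ with at most four values.
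\end{lemma}

\begin{proof}
Let $n_j$ be the sum of $W$ over the partitions with $j$ classes.
Then $Q(x)=\sum_jn_j\,x(x-1)\cdots(x-j+1)$, and so
$Q(-2)=\sum_j(-1)^j(j+1)!\,n_j$. As $16$ divides $(j+1)!$ for
$j\ge5$, some $n_j$ with $j\le4$ is nonzero.
\end{proof}

For $S\subseteq M$, let $\ell(S)$ be the number of curves of the
state with $\mathsf{D}$ on $S$ and $\mathsf{N}$ on $M-S$. Let $H$
be the graph whose vertices are the circuits of $F$ and whose
edges are the links.

\begin{lemma}\label{lem:minus2}
If $F$ has $c$ circuits, then
\begin{enumerate}[{\rm(i)}]
\item $P(-2)=(-1)^c\sum_{S\subseteq M}(-2)^{|S|}\,2^{\ell(S)}$;
\item $P(-2)\equiv(-2)^c\sum_S(-1)^{|S|}\pmod{2^{c+2}}$, where
$S$ runs through the forests of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the pairings at all links but one. Two open curves then join
the four ends at the remaining link. One of its three pairings
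closes them into two curves, and each of the other two closes
them into one. Since $(-2)^2+(-2)+(-2)=0$, the three values of
$(-2)^{\ell(s)}$ sum to zero. At each link in turn we may
therefore replace $\mathsf{D}-\mathsf{R}$ with
$2\mathsf{D}+\mathsf{N}$. This gives
$P(-2)=\sum_S2^{|S|}(-2)^{\ell(S)}$.

The curves counted by $\ell(S)$ are directed, so they are the
cycles of a permutation of $E(F)$. Adding a link to $S$
multiplies this permutation by a transposition, which either
merges two curves or splits one. Hence
$\ell(S)\equiv c+|S|\pmod2$, and (i) follows.

For the same reason, $|S|+\ell(S)$ never decreases as $S$ grows.
If $S$ is a forest of $H$, each of its links merges two curves.
Every component of $(V(H),S)$ then carries exactly one curve, and
$|S|+\ell(S)=c$. If $S$ is not a forest, insert a maximal forest
of $S$ first. The next link splits a curve, so
$|S|+\ell(S)\ge c+2$. Now (ii) follows from (i).
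\end{proof}

\begin{theorem}\label{thm:two}
Let $F$ be a $2$-factor of a cubic graph $G$.
\begin{enumerate}[{\rm(i)}]
\item If the number of nowhere-zero $\K$-flows on $G/E(F)$ is not
divisible by $4$, then $F$ is a member of a cycle double cover.
\item If $F$ consists of two circuits joined by exactly $k$ edges
and $k\not\equiv1\pmod4$, then $F$ is a member of a $5$-cycle
double cover, and four perfect matchings cover $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Orient $F$ and take the remaining edges as links, so that
$H=G/E(F)$. By \eqref{eq:flows}, the sum in
Lemma~\ref{lem:minus2}(ii) is congruent modulo $4$, up to sign,
to the number of nowhere-zero $\K$-flows on $H$. Under the
assumption of (i) we get $P(-2)\ne0$. Hence $P(q)\ne0$ for some
positive integer $q$, and \eqref{eq:count} gives an admissible
assignment.

In (ii), the forests of $H$ are the empty set and the $k$ single
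edges that are not loops. Thus
\[
P(-2)\equiv4(1-k)\not\equiv0\pmod{16}.
\]
Lemma~\ref{lem:sixteen} gives an admissible assignment with at
most four symbols, that is, a $4$-labelling of $(G,F)$. The last
assertion follows from Lemma~\ref{lem:four}.
\end{proof}

\begin{theorem}\label{thm:orders}
A permutation graph of order $n$ whose distinguished $2$-factor
is a member of no cycle double cover exists if and only if
$n\ge10$ and $n\equiv2\pmod8$. For every other order, the
distinguished $2$-factor is always a member of a $5$-cycle double
cover.
\end{theorem}

\begin{proof}
The two circuits are joined by $n/2$ edges, so
Theorem~\ref{thm:two}(ii) settles all orders
$n\not\equiv2\pmod8$. For completeness we verify the known
examples of the remaining orders, which are dot products of
Petersen graphs (compare \cite{HH}).

Suppose that the Petersen graph, with its two pentagons, has an
admissible assignment. A circuit carrying a fixed symbol
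alternates links with pentagon edges, and the latter alternate
between the two pentagons. Its length is divisible by $4$, and
hence equals $8$. The ten pentagon edges are thus partitioned
into sets of size $4$, which is absurd.

Let $G$ be a permutation graph with no admissible assignment.
Delete the two vertices of a link from the Petersen graph, and
insert the two remaining paths of the pentagons, with their
links, into one edge of each distinguished circuit of $G$. We get
a permutation graph $G'$ with eight more vertices.

Suppose that $G'$ has an admissible assignment. Each symbol
occurs an even number of times on the four edges leaving the
inserted part. If the two edges on one circuit have distinct
symbols, then the other two have the same pair of symbols, and we
recover an admissible assignment for the Petersen graph.
Otherwise the two edges on each circuit have equal symbols, and
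we recover one for $G$. Both are impossible, and the result
follows by induction.
\end{proof}

Recall that a \emph{Fulkerson cover} is a list of six perfect
matchings that cover every edge twice. Our last theorem obtains
one from the same congruence. It applies, for example, whenever
$uv$ is an edge and $G-\{u,v\}$ has a Hamilton circuit on which
the neighbours of $u$ alternate with those of $v$, as in the
Petersen graph.

\begin{theorem}\label{thm:fulkerson}
Let $uv$ be an edge of a cubic graph $G$, and suppose that the
other neighbours $x,x'$ of $u$ and $y,y'$ of $v$ are four
distinct vertices. Let $K$ be a $2$-factor of $G-\{u,v\}$ with
all circuits even, and let $K_0$ be the union of its circuits
that meet $\{x,x',y,y'\}$. If these four vertices cut $K_0$ into
four paths, each joining $\{x,x'\}$ to $\{y,y'\}$, then $G$ has a
Fulkerson cover.
\end{theorem}

\begin{proof}
Direct the four paths $A_1,\dots,A_4$ towards $\{y,y'\}$. Split
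the edges of $K-K_0$ into two matchings $K_1$ and $K_2$. The
edges of $G-\{u,v\}$ outside $K_0\cup K_1$ form even circuits and
paths of odd length. These paths pair up the inner vertices of
$A_1,\dots,A_4$, and we take the pairs as links.

\medskip\noindent
Claim 1. \emph{There is an admissible assignment
$\gamma\colon E(K_0)\to\{1,2,3,4\}$ under which the first edges
of $A_1,\dots,A_4$ have distinct symbols, and so do the last
edges.}

\medskip\noindent
\emph{Proof of Claim 1.} For $\pi\in S_4$, form a diagram from
disjoint copies of the paths by identifying the end of $A_i$ with
the start of $A_{\pi(i)}$. Let $P_\pi$ be its polynomial, and put
$Q=\sum_\pi\sgn(\pi)P_\pi$. By \eqref{eq:count},
\[
Q(q)=\sum_{\gamma\colon E(K_0)\to\{1,\dots,q\}}
w(\gamma)\det T(\gamma),
\]
where the $(i,j)$-entry of $T(\gamma)$ indicates whether the last
edge of $A_i$ and the first edge of $A_j$ have the same symbol. A
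repeated first or last symbol gives two equal columns or rows. By
Lemma~\ref{lem:sixteen}, it is enough to show that
$Q(-2)\not\equiv0\pmod{16}$.

The diagram for $\pi$ has as many circuits as $\pi$ has cycles,
say $c(\pi)$, and $\sgn(\pi)=(-1)^{c(\pi)}$. Hence
Lemma~\ref{lem:minus2}(i) gives
\[
Q(-2)=\sum_{S}(-2)^{|S|}\sum_\pi2^{\ell_\pi(S)}.
\]
For a fixed $S$, the pairings produce some number $z(S)$ of
closed curves and four directed curves from the starts to the
ends. The latter define a permutation $\tau$, and
$\ell_\pi(S)=z(S)+c(\pi\tau)$. The inner sum is therefore
$2^{z(S)}\cdot2\cdot3\cdot4\cdot5$. The empty set contributes
$120$, and every other $S$ contributes a multiple of $240$. Thus
$Q(-2)\equiv8\pmod{16}$, which proves the claim.

\medskip
It remains to assign a pair from $\{1,\dots,6\}$ to each edge so
that the three pairs at every vertex are disjoint. Below,
complements are taken in $\{1,2,3,4\}$. Give $\{5,6\}$ to $uv$
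and to the edges of $K_1$. Give each edge $e$ of $K_0$ the symbol
$\gamma(e)$ together with $5$ or $6$, alternately around each
circuit.

If the pair $L$ occurs at the vertices of a link, label the
corresponding odd path alternately with the complement of $L$ and
with $L$, starting with the complement. Label the remaining even
circuits alternately with $\{1,2\}$ and $\{3,4\}$. Finally, give
$ux$, $ux'$, $vy$, and $vy'$ the complements of the pairs of
values of $\gamma$ at $x$, $x'$, $y$, and $y'$, respectively. By
Claim~1, the pairs at $u$ and at $v$ are disjoint as well. Each
of the six symbols now defines a perfect matching, and these
matchings form a Fulkerson cover.
\end{proof}

\section{Concluding remarks}
\noindent{}Each of our two parity arguments leaves a natural
question.

\begin{remark}
The number $12$ enters only through Theorem~\ref{thm:BH}. By
Theorem~\ref{thm:circuit} and Lemma~\ref{lem:cuts}(ii), a
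smallest cubic counterexample to the $5$-cycle double cover
conjecture is cyclically $4$-edge-connected and has all circuits
removable. A positive answer to the following question would
therefore prove the conjecture.
\end{remark}

\begin{problem}
Does every cyclically $4$-edge-connected snark contain a
non-removable circuit?
\end{problem}

\begin{remark}
The restriction of a $3$-edge-colouring to a $2$-factor is an
admissible assignment with three symbols, while
Theorem~\ref{thm:two} gives one with four. By
Theorem~\ref{thm:orders}, the distinguished $2$-factor of a
permutation snark of order $6\pmod8$ would be a member of a
$5$-cycle double cover. A negative answer to our last question
would thus show that no such snark exists.
\end{remark}

\begin{problem}
Is there a permutation snark whose distinguished $2$-factor is a
member of a $5$-cycle double cover?
\end{problem}

\end{document}
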